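\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\cker}{cker}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}

\title{Topology Identification of Heterogeneous Networks with Partial Excitation and Measurement: Identifiability, Complexity and Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when the interconnection matrix of a network of known, possibly distinct, linear systems is determined by input/output data. Van Waarde, Tesi and Camlibel characterized this property under the assumption that all node outputs are measured. We remove this assumption. For single-input single-output (SISO) nodes, with any set of excited nodes and any set of measured nodes, we prove that the topology is identifiable if and only if one explicit matrix has full column rank. The criterion is valid for every interconnection matrix. It extends to classes of multivariable networks that contain the fully measured and the fully excited ones, and it leads to a reconstruction method that solves only linear equations. We also show that the result is sharp. If a single node may be an arbitrary multivariable system, or if either the external inputs or the external outputs may mix different nodes, then deciding identifiability is complete for the universal theory of the reals.
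\end{abstract}

\section{Introduction}

In many dynamical networks the subsystems are well understood, while the couplings between them are not. Topology identification aims to recover these couplings from external signals. Since one can rarely place a sensor or an actuator at every node, it is important to know what can be recovered from partial excitation and partial measurement.

Van Waarde, Tesi and Camlibel \cite{WTC} studied this question for heterogeneous networks of linear systems. Their main theorem is a necessary and sufficient condition for identifiability when all node outputs are measured, and their reconstruction method uses the same assumption. They showed that homogeneous SISO networks must be fully measured or fully excited, and gave a two-node example in which a heterogeneous network needs neither. For a more general subsystem model, Zhou \cite{Z1} proved identifiability when two open-loop transfer matrices have full normal rank. The paper \cite{Z2} gives an exact condition when one of them does, which for SISO nodes amounts to full excitation. Zhou and Yin \cite{ZY} proposed a rank test without these assumptions, but that test does not hold as stated (Remark~\ref{rem:ZY}).

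Partial excitation and measurement have also been studied for the complementary model, in which the graph is known and the edges carry unknown transfer functions \cite{HGB,BGH}. In that model every node must be excited or measured \cite{BGH}, and generic local identifiability does not imply generic global identifiability \cite{Han}. The hardness of identifiability has been examined for linear structural causal models \cite{DZBL}.

The goal of this paper is to treat the model of \cite{WTC} without full measurement or full excitation. Our three main contributions are the following.
\begin{enumerate}
\item We give a necessary and sufficient rank condition for identifiability that applies to all SISO networks in which inputs and outputs are attached to individual nodes. It also applies to two classes of multivariable networks, and it contains the main theorem of \cite{WTC}. In all these cases global, local and first-order identifiability coincide, at every interconnection matrix.
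\item We prove that no efficient condition covers all networks, unless $\mathrm P=\mathrm{NP}$. The problem is already $\forall\R$-complete for two nodes with a single unmeasured scalar output. It is also $\forall\R$-complete for SISO nodes when an input may act on several nodes.
\item Whenever our condition applies and holds, we reconstruct the topology by solving linear equations.
\end{enumerate}

The problem is stated in Section~\ref{sec:problem}. Section~\ref{sec:ident} treats identifiability and its complexity, and Section~\ref{sec:rec} treats reconstruction. Section~\ref{sec:concl} concludes.

\subsection*{Notation}
We write $\otimes$ for the Kronecker product, $\oplus$ for the direct sum and $\col$ for vertical concatenation. The standard basis vectors are $e_i$, and $\mathbf 1$ is the vector of ones. For a rational matrix $T(z)$, the \emph{constant kernel} $\cker T$ is the space of real vectors $a$ with $T(z)a=0$. Ranks of rational matrices are taken over $\R(z)$. A \emph{real} matrix is always constant, and ``almost every'' refers to Lebesgue measure.

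\section{Problem formulation}\label{sec:problem}

We use the model of \cite{WTC}. Node $i\in\{1,\dots,N\}$ is a system
\[
x_i(t+1)=A_ix_i(t)+B_iv_i(t),\qquad w_i(t)=C_ix_i(t),
\]
with transfer matrix $G_i(z)=C_i(zI-A_i)^{-1}B_i$. The stacked signals satisfy $v=Qw+Ru$ and $y=Sw$, where $u$ and $y$ are the external input and output. Let $A,B,C,G$ be the direct sums of the $A_i,B_i,C_i,G_i$. The network is
\begin{equation}\label{sys}
x(t+1)=(A+BQC)x(t)+BRu(t),\qquad y(t)=SCx(t),
\end{equation}
and its state dimension is denoted by $n$. The real matrices $A,B,C,R,S$ are known. The real \emph{interconnection matrix} $Q$, which describes the weighted graph, is unknown. Put
\[
P_Q:=C(zI-A-BQC)^{-1}B=(I-GQ)^{-1}G=G(I-QG)^{-1},
\]
\[
H_Q:=P_QR,\qquad L_Q:=SP_Q,\qquad F_Q:=SP_QR .
\]
Thus $F_Q$ is the transfer matrix from $u$ to $y$.

\begin{dfn}
A real matrix $\bar Q$ is \emph{indistinguishable} from $Q$ if $F_{\bar Q}=F_Q$. The topology of \eqref{sys} is \emph{identifiable} if no $\bar Q\ne Q$ is indistinguishable from $Q$. It is \emph{locally identifiable} if no such $\bar Q$ lies in some neighborhood of $Q$.
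\end{dfn}

By \cite[Prop.~1]{WTC}, this agrees with the definition in terms of trajectories. The main theorem of that paper is as follows.

\begin{theorem}[{\cite[Thm.~2]{WTC}}]\label{thm:old}
Assume that $S$ has full column rank. The topology of \eqref{sys} is identifiable if and only if $\cker(G_i\otimes H_Q^\top)=\{0\}$ for all $i$.
\end{theorem}

We call $R$ \emph{nodewise} if it consists of the block columns of the identity matrix that belong to some set of nodes, the \emph{excited} nodes. Nodewise $S$ and \emph{measured} nodes are defined in the same way, using block rows. A \emph{SISO network} is one in which every $G_i$ is scalar. Replacing $(G,Q,R,S)$ by $(G^\top,Q^\top,S^\top,R^\top)$ transposes $F_Q$, so each result below has a dual.

\begin{problem}\label{pr1}
Characterize identifiability when $S$ need not have full column rank and $R$ need not have full row rank.
\end{problem}

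\begin{problem}\label{pr2}
In the same situation, compute $Q$ from $F_Q$.
\end{problem}

\section{Conditions for topological identifiability}\label{sec:ident}

This section addresses Problem~\ref{pr1}. The table summarizes its results, with \textbf{N} for necessary and \textbf{S} for sufficient.
\begin{center}
\begin{tabular}{|l|l|}
\hline
Thm.~\ref{thm:main} & \textbf{N}-\textbf{S} condition for two classes of multivariable networks\\ \hline
Thm.~\ref{thm:local} & \textbf{N}-\textbf{S} condition for all SISO networks with nodewise $R$ and $S$\\ \hline
Cor.~\ref{cor:explicit} & Conditions on the node dynamics alone\\ \hline
Thm.~\ref{thm:hard} & $\forall\R$-completeness when any assumption of the SISO result is dropped\\ \hline
Prop.~\ref{prop:generic} & All networks, almost every $Q$: \textbf{N}, and \textbf{S} with one more output\\ \hline
\end{tabular}
\end{center}

We omit the subscript $Q$, put a bar on objects that belong to $\bar Q$, and write $\Delta:=\bar Q-Q$. The resolvent identity $\bar P=P+P\Delta\bar P$ gives
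\begin{equation}\label{res}
\bar H=H+P\Delta\bar H,\qquad \bar F-F=L\Delta\bar H .
\end{equation}
Since $P$ is strictly proper, the first equation determines $\bar H$ uniquely. The second shows that the derivative of $F_Q$ in a direction $E$ is $LEH$. Our criterion is
\begin{equation}\tag{K}\label{K}
\cker\bigl(L_Q\otimes H_Q^\top\bigr)=\{0\},
\end{equation}
which says that $E=0$ is the only real matrix with $LEH=0$. Taking $E$ of rank one shows that \eqref{K} implies $\cker L=\{0\}$ and $\cker H^\top=\{0\}$.

\begin{remark}\label{rem:test}
The matrix $LEH$ is a polynomial matrix of degree at most $2n-2$ divided by $\det(zI-A-BQC)^2$. It therefore vanishes if and only if its coefficients of $z^{-2},\dots,z^{-2n}$ vanish. With $L_i:=SC(A+BQC)^iB$ and $H_j:=C(A+BQC)^jBR$, condition \eqref{K} thus says that
\[
\mathcal J(Q):=\col\Bigl(\sum_{i+j=k}L_i\otimes H_j^\top\ :\ k=0,\dots,2n-2\Bigr)
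\]
has full column rank. For rational data this can be checked in polynomial time. Since $\mathcal J$ is polynomial in $Q$, condition \eqref{K} holds either for no $Q$ or for almost every $Q$.
\end{remark}

\subsection{The rank condition}

In general \eqref{K} is only first-order information about the nonlinear map $Q\mapsto F_Q$. We give two hypotheses under which it decides global identifiability. For rational matrices $\lambda$ and $v$, and independent variables $s$ and $z$, define
\[
\langle\lambda,v\rangle:=\lambda(s)\bigl(G(s)-G(z)\bigr)v(z).
\]
The first hypothesis does not involve $Q$:
\begin{equation}\tag{C}\label{C}
\langle\lambda,v\rangle=0\quad\text{whenever }\lambda GR=0\text{ and }SGv=0.
\end{equation}
For the second, let $J$ be a real matrix whose rows span the real row vectors in the $\R(z)$-row space of $SG$. Then $SGv=0$ implies $Jv=0$. The hypothesis is
\begin{equation}\tag{O}\label{O}
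\col(S,JQ)\text{ has full column rank.}
\end{equation}

\begin{theorem}\label{thm:main}
Assume that \eqref{C} or \eqref{O} holds. The following statements are equivalent.
\begin{enumerate}
\item[(a)] The topology of \eqref{sys} is identifiable.
\item[(b)] The topology of \eqref{sys} is locally identifiable.
\item[(c)] Condition \eqref{K} holds.
\end{enumerate}
\end{theorem}

If $S$ has full column rank, then \eqref{O} holds, and $LEH=0$ is equivalent to $GEH=0$. This recovers Theorem~\ref{thm:old}. For nonzero SISO nodes and nodewise $S$ we can take $J=S$. Then \eqref{O} holds for almost every $Q$ as soon as half of the nodes are measured, whatever $R$ is. Hypothesis \eqref{C} holds trivially when $GR$ has full row rank or $SG$ has full column rank, which are the rank assumptions used in \cite{Z1,Z2}. Its main use is Theorem~\ref{thm:local} below.

The proof needs two lemmas.

\begin{lemma}\label{lem:sep}
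Let $L,X,Y,Z$ be rational matrices with $\cker L=\{0\}$ and $L(s)X(z)=Y(s)Z(z)$. Then $X=TZ$ for a real matrix $T$.
\end{lemma}

\begin{proof}
The kernels of $L(s)$, over the real $s$ that are not poles of $L$ or $Y$, intersect in $\{0\}$. Hence $\col(L(s_1),\dots,L(s_k))$ has full column rank for finitely many such points. Stack the identities at these points and apply a left inverse.
\end{proof}

\begin{lemma}\label{lem:loewner}
For all $Q$ and $\bar Q$,
\[
\bigl\langle (I-GQ)^{-1},(I-\bar QG)^{-1}\bigr\rangle=P(s)-\bar P(z)+P(s)\Delta\bar P(z).
\]
\end{lemma}

\begin{proof}
We have $(I-GQ)^{-1}=I+PQ$ and $(I-\bar QG)^{-1}=I+\bar Q\bar P$. The left side is therefore $P(s)(I+\bar Q\bar P(z))-(I+P(s)Q)\bar P(z)$.
\end{proof}

We will also use the matrices
\[
V:=(I-QG)^{-1}R=R+QH,\qquad \Lambda:=S(I-GQ)^{-1}=S+LQ .
\]
They satisfy $GV=H$, $\Lambda G=L$ and $SGV=\Lambda GR=F$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
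Clearly (a) implies (b).

\emph{(c) implies (a).} Suppose that $\bar F=F$. Then $SG(\bar V-V)=0$ and $(\bar\Lambda-\Lambda)GR=0$. We claim that
\begin{equation}\label{claim1}
\Delta\bar H=EH\quad\text{for some real }E.
\end{equation}
Assume first \eqref{C}. By Lemma~\ref{lem:loewner},
\begin{align*}
\langle\Lambda,V\rangle=\langle\bar\Lambda,\bar V\rangle&=F(s)-F(z),\\
\langle\Lambda,\bar V\rangle&=F(s)-F(z)+L(s)\Delta\bar H(z),\\
\langle\bar\Lambda,V\rangle&=F(s)-F(z)-\bar L(s)\Delta H(z).
\end{align*}
Consequently
\[
0=\langle\bar\Lambda-\Lambda,\bar V-V\rangle=\bar L(s)\Delta H(z)-L(s)\Delta\bar H(z),
\]
and Lemma~\ref{lem:sep} gives \eqref{claim1}.

Assume next \eqref{O}. From $J\bar V=JV$ and $S\bar H=SH$ we get $\col(S,JQ)H=\col(S,J\bar Q)\bar H$. Hence $H=T\bar H$ for a real square matrix $T$. Since $\cker H^\top=\{0\}$, the matrix $T$ is invertible, and \eqref{claim1} holds with $E=\Delta T^{-1}$.

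In both cases \eqref{res} gives $LEH=\bar F-F=0$, so $E=0$ by \eqref{K}. Thus $\Delta\bar H=0$, and $\bar H=H$ by \eqref{res}. It follows that $L\Delta H=0$, and \eqref{K} gives $\Delta=0$.

\emph{(b) implies (c).} Suppose that $LEH=0$ with $E\neq0$ real. If $\cker L\ne\{0\}$, choose a real $\Delta\ne0$ with $L\Delta=0$. By \eqref{res}, every $Q+\varepsilon\Delta$ is indistinguishable from $Q$, so (b) fails. We may thus assume that $\cker L=\{0\}$. Put
\[
X:=PEH,\qquad v:=(I-QG)^{-1}EH=EH+QX .
\]
Then $SGv=SX=0$. For small $\varepsilon\ne0$ we construct a nonzero real matrix $\Delta_\varepsilon$, tending to zero with $\varepsilon$, such that
\begin{equation}\label{claim2}
\Delta_\varepsilon(H+\varepsilon X)=\varepsilon EH .
\end{equation}
Assume \eqref{C}. The matrix $\lambda:=LE(I-GQ)^{-1}$ satisfies $\lambda GR=0$. Lemma~\ref{lem:loewner} with $\bar Q=Q$ gives
\[
0=\langle\lambda,v\rangle=L(s)EP(s)\,EH(z)-L(s)\,EX(z).
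\]
By Lemma~\ref{lem:sep}, $EX=TEH$ for a real square $T$, and we take $\Delta_\varepsilon=\varepsilon(I+\varepsilon T)^{-1}E$.

Assume \eqref{O}. From $SX=0$ and $Jv=0$ we get $\col(S,JQ)X=\col(0,-JE)H$. Hence $X=TH$ for a real square $T$, and we take $\Delta_\varepsilon=\varepsilon E(I+\varepsilon T)^{-1}$.

By \eqref{claim2}, $H+\varepsilon X=H+P\Delta_\varepsilon(H+\varepsilon X)$. Uniqueness in \eqref{res} shows that $H_{Q+\Delta_\varepsilon}=H+\varepsilon X$. Therefore $F_{Q+\Delta_\varepsilon}=F+\varepsilon SX=F$, and (b) fails.
\end{proof}

\subsection{Inputs and outputs attached to individual nodes}

Hypothesis \eqref{C} can be verified one node at a time, and different nodes may satisfy it for different reasons.

\begin{theorem}\label{thm:local}
Let $R=\bigoplus_iR_i$ and $S=\bigoplus_iS_i$ be block diagonal with respect to the nodes, where blocks may be empty. Suppose that each node has at least one of the following properties:
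\begin{enumerate}
\item[(i)] $S_iG_i$ has full column rank;
\item[(ii)] $G_iR_i$ has full row rank;
\item[(iii)] $G_i=0$;
\item[(iv)] both $R_i$ and $S_i$ are zero or empty.
\end{enumerate}
Then statements (a), (b) and (c) of Theorem~\ref{thm:main} are equivalent, and all three fail if some node has property (iv).

In particular, for every SISO network with nodewise $R$ and $S$, and for every $Q$, the topology is identifiable if and only if \eqref{K} holds.
\end{theorem}

\begin{proof}
Suppose first that no node has property (iv). Let $\lambda GR=0$ and $SGv=0$. Then $\lambda_iG_iR_i=0$ and $S_iG_iv_i=0$ for each $i$, and
\[
\langle\lambda,v\rangle=\sum_i\lambda_i(s)\bigl(G_i(s)-G_i(z)\bigr)v_i(z).
\]
In each term $v_i=0$, $\lambda_i=0$ or $G_i=0$. So \eqref{C} holds and Theorem~\ref{thm:main} applies.

Suppose now that node $i$ has property (iv). Let $\Pi_v$ and $\Pi_w$ be the coordinate projections onto its inputs and its outputs. Put $T_v=I+\varepsilon\Pi_v$, $T_w=I+\varepsilon\Pi_w$ and $Q_\varepsilon=T_vQT_w^{-1}$. Since $T_wG=GT_v$, we have $P_{Q_\varepsilon}=T_wPT_v^{-1}$. Since $ST_w=S$ and $T_vR=R$, we have $F_{Q_\varepsilon}=F$. The derivative of $Q_\varepsilon$ at $\varepsilon=0$ is $E=\Pi_vQ-Q\Pi_w$. If $E\ne0$, then (b) and (c) fail. If $E=0$, then $Q_\varepsilon=Q$, so $L=LT_v^{-1}$ and $L\Pi_v=0$. Then $\cker L\ne\{0\}$, and (b) and (c) fail again.

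Finally, a nonzero SISO node has property (i) if it is measured, (ii) if it is excited, and (iv) otherwise.
\end{proof}

The failure in case (iv) is the counterpart of the necessary condition in \cite{BGH}.

\begin{remark}\label{rem:ZY}
Theorem~2 in the arXiv version of \cite{ZY} proposes a necessary and sufficient rank test for the case where some node violates (i) and some node violates (ii). The test matrix is built from $G$, $SG$ and $Q$ only, and no such test can be exact. To see this, take $G_1=1/z$, $G_2=1/z^2$ and $Q_{21}\neq0$, and measure node 2. If node 1 is excited, the topology is identifiable \cite[Ex.~2]{WTC}. If node 2 is excited instead, it is not, by Theorem~\ref{thm:local}. Both networks fall under the case in question and have the same test matrix.
\end{remark}

Condition \eqref{K} depends on the unknown $Q$. It yields conditions that can be read off from the node dynamics. For nonzero SISO nodes put $d_i:=1/G_i$. Call nodes $i$ and $j$ \emph{similar} if $d_i=\alpha d_j+\beta$ for real $\alpha,\beta$. This is an equivalence relation, and it means that the nodes differ only by a gain and a self-loop.

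\begin{corollary}\label{cor:explicit}
Consider a SISO network with nonzero $G_i$ and nodewise $R$ and $S$. Assume that at least one node is excited and at least one is measured.
\begin{enumerate}
\item[(i)] If an unmeasured node is similar to an unexcited node, possibly itself, then the topology is identifiable for no $Q$.
\item[(ii)] Suppose that, for each unmeasured $i$ and each unexcited $j$, neither of $d_i,d_j$ is a rational function of the other. Then the topology is identifiable for almost every $Q$.
\item[(iii)] Suppose that all $G_i$ have the same McMillan degree. If each similarity class is fully excited or fully measured, then the topology is identifiable for almost every $Q$. Otherwise it is identifiable for no $Q$.
\end{enumerate}
\end{corollary}

For nodewise $R$ and $S$, statement (iii) extends \cite[Thm.~5]{WTC}, which concerns a single class.

\begin{proof}
Put $D=\diag(d_i)$, so that $P=(D-Q)^{-1}$.

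(i) Let $i$ be unmeasured, $j$ unexcited and $d_i=\alpha d_j+\beta$. From $L(D-Q)=S$ and $(D-Q)H=R$ we get $d_iLe_i=LQe_i$ and $d_je_j^\top H=e_j^\top QH$. Hence $LEH=0$ for
\[
E=Qe_ie_j^\top-\alpha e_ie_j^\top Q-\beta e_ie_j^\top .
\]
If $E\ne0$, then \eqref{K} fails. If $E=0$, then $Qe_i=ce_i$ for a real $c$. So $(d_i-c)Le_i=0$, which gives $Le_i=0$, and \eqref{K} fails again. Now apply Theorem~\ref{thm:local}.

(ii) By Remark~\ref{rem:test} and Theorem~\ref{thm:local}, it suffices to find one $Q$ that satisfies \eqref{K}. Let $\mathcal U$, $\mathcal N$ and $\mathcal R$ be the sets of unmeasured, unexcited and excited nodes. The hypothesis gives $\mathcal U\cap\mathcal N=\emptyset$. By duality we may assume $|\mathcal U|\le|\mathcal N|$.

Fix $i\in\mathcal U$ and $j\in\mathcal N$. The mean of $d_i$ over the complex roots of $d_j(z)=q$ is symmetric in these roots, so it is a real rational function $\phi(q)$. If $d_i$ were constant on the set of roots for infinitely many $q$, then $d_i-\phi(d_j)$ would have infinitely many zeros and would vanish. This is excluded. We can therefore choose real numbers $q_j$, $j\in\mathcal N$, one after another, so that the nonempty sets $\Omega_j=\{z\in\mathbb C:d_j(z)=q_j\}$ have the following properties. They are pairwise disjoint, they contain no pole of $D$, and each $d_i$ with $i\in\mathcal U$ is nonconstant on each of them.

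Let the rows of $Q$ indexed by $\mathcal R$ be zero, and let $Q_{\mathcal{NN}}=\diag(q_j)$. Choose $Q_{\mathcal{NR}}$ with nonzero rows $b_j^\top$ and so that its submatrix $Q_{\mathcal{NU}}$ has full column rank. Then the rows of $H$ indexed by $\mathcal R$ form $G_{\mathcal R}=\diag(G_k:k\in\mathcal R)$, and row $j\in\mathcal N$ is $(d_j-q_j)^{-1}b_j^\top G_{\mathcal R}$.

Suppose that $(d_ia-c)H=0$ for some $i\in\mathcal U$ and real row vectors $a,c$. Cancelling $G_{\mathcal R}$ gives
\[
d_ia_{\mathcal R}-c_{\mathcal R}+\sum_{j\in\mathcal N}\frac{d_ia_j-c_j}{d_j-q_j}\,b_j^\top=0 .
\]
The $j$th fraction cannot have a pole in $\Omega_j$, so $d_ia_j-c_j$ vanishes on $\Omega_j$. Hence $a_j=c_j=0$ for all $j\in\mathcal N$, and then $a=c=0$. The same argument without the terms in $a$ shows that $\cker H^\top=\{0\}$.

Now let $LEH=0$ and put $X=PEH$. The rows of $X$ outside $\mathcal U$ vanish, and $(D-Q)X=EH$. The rows of this equation indexed by $\mathcal N$ read $-Q_{\mathcal{NU}}X_{\mathcal U}=E_{\mathcal N}H$. So row $i\in\mathcal U$ of $X$ equals $aH$ for a real row vector $a$. Row $i$ of the equation reads $d_iaH=e_i^\top EH$, which forces $a=0$. Thus $X=0$, $EH=0$ and $E=0$.

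(iii) If $d_i=\phi(d_j)$ and the degrees of $d_i$ and $d_j$ agree, then $\phi$ has degree one. Since $d_i$ and $d_j$ both have a pole at infinity, $\phi$ is affine. So the hypothesis of either (i) or (ii) holds.
\end{proof}

\begin{example}
The ten oscillators of \cite[Ex.~1]{WTC} have $d_i=z-c_i+(1-c_i^2)/(z-c_i)$ with distinct $c_i\in(0,1)$. They all have degree two, and no two are similar because their finite poles differ. If we excite nodes $1,\dots,5$ and measure nodes $6,\dots,10$, almost every $Q$ is identifiable. The same holds for every other split of the nodes into two nonempty sets.
\end{example}

\subsection{Limits of the rank condition}

It is natural to ask whether \eqref{K} characterizes identifiability for all networks. In fact, it is in general neither necessary nor sufficient.

\begin{example}\label{ex:fail}
Take $G_1=1/z$, $G_2=1/z^2$, $R=\mathbf 1$ and $S=\mathbf 1^\top$. Then
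\[
F_Q=\frac{z^2+z+Q_{12}+Q_{21}-Q_{11}-Q_{22}}{z^3-Q_{11}z^2-Q_{22}z+Q_{11}Q_{22}-Q_{12}Q_{21}} .
\]
Suppose that numerator and denominator are coprime. This holds for $Q_{11}=Q_{22}=0$ and $Q_{12}=Q_{21}=1$, and hence for almost every $Q$. Knowing $F_Q$ is then the same as knowing $Q_{11}$, $Q_{22}$, $Q_{12}+Q_{21}$ and $Q_{12}Q_{21}$. So the topology is identifiable exactly when $Q_{12}=Q_{21}$. Differentiating these four functions shows that \eqref{K} holds exactly when $Q_{12}\ne Q_{21}$.
\end{example}

We next show that no other efficient test can replace \eqref{K}. The class $\exists\R$ consists of the decision problems that reduce in polynomial time to the real solvability of polynomial equations and inequalities with rational coefficients. The class $\forall\R$ consists of their complements, and it contains coNP. We use the standard fact that real solvability of systems of polynomial equations of degree at most two is $\exists\R$-complete \cite{SS}.

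\begin{theorem}\label{thm:hard}
Given rational matrices $A_i,B_i,C_i,R,S,Q$, deciding whether the topology of \eqref{sys} is identifiable is $\forall\R$-complete. It remains so in each of the following classes and in their duals.
\begin{enumerate}
\item[(I)] Networks with two nodes and nodewise $R$ and $S$, in which $G_1=1/z$, only node 1 is excited and only node 2 is measured. Here $\dim\ker S=1$.
\item[(II)] SISO networks with nodewise $S$.
\end{enumerate}
\end{theorem}

The SISO statement of Theorem~\ref{thm:local} has three assumptions: scalar nodes, nodewise $R$ and nodewise $S$. Theorem~\ref{thm:hard} shows that dropping any one of them turns a rank computation into a $\forall\R$-complete problem. Class (I) also shows that, for arbitrary multivariable nodes, this already happens when the rank assumption of Theorem~\ref{thm:old} is relaxed by one.

Before the proof we state two lemmas. The first is the classical power-sum construction of Sidon-type sets. It lets us treat powers of $\zeta:=1/z$ as independent indeterminates. The \emph{weight} of a Laurent monomial is the sum of the absolute values of its exponents.

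\begin{lemma}\label{lem:sidon}
For $r\ge1$, put $M=14r^{14}+1$ and $\epsilon_i=1+\sum_{j=1}^{14}(iM)^j$ for $i=0,\dots,r$. The substitution $\zeta_i\mapsto\zeta^{\epsilon_i}$ sends distinct Laurent monomials in $\zeta_0,\dots,\zeta_r$ of weight at most $7$ to distinct powers of $\zeta$. Moreover $\epsilon_0=1$, and the $\epsilon_i$ are bounded by a polynomial in $r$.
\end{lemma}

\begin{proof}
After clearing denominators, it suffices to treat ordinary monomials $\zeta_{i_1}\cdots\zeta_{i_h}$ with $h\le14$. The base-$M$ digits of $\epsilon_{i_1}+\dots+\epsilon_{i_h}$ are $h$ and the power sums $i_1^j+\dots+i_h^j$ for $j=1,\dots,14$. By Newton's identities, these determine the multiset $\{i_1,\dots,i_h\}$.
\end{proof}

\begin{lemma}\label{lem:univ}
Let $f_1,\dots,f_r\in\mathbb Q[\tau_1,\dots,\tau_k]$ have degree at most two and vanish at $0$. Let $\mathcal Z\subseteq\R^k$ be their common zero set. In each of the classes (I) and (II), one can construct in polynomial time a network for which the matrices indistinguishable from $Q$ are in bijection with $\mathcal Z$.
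\end{lemma}

\begin{proof}
In both constructions, indeterminates stand for powers of $\zeta$ as in Lemma~\ref{lem:sidon}. We compare their coefficients only in identities of weight at most $7$. The node transfer matrices will be polynomials in $\zeta$ of polynomially bounded degree and without constant term. Shift registers realize them with polynomially many states.

\medskip
\emph{Class (I).} Write $f_\ell(\tau)=c_\ell^\top\tau+\tau^\top M_\ell\tau$, and put
\[
\mathcal L:=\{(\tau,Y): Y=Y^\top,\ c_\ell^\top\tau+\tr(M_\ell Y)=0\text{ for all }\ell\}.
\]
Thus $\tau\in\mathcal Z$ if and only if $(\tau,\tau\tau^\top)\in\mathcal L$. We use indeterminates $\zeta=\zeta_0$, $\eta$, $a=\col(a_1,\dots,a_k)$ and $b=\col(b_1,\dots,b_k)$, and we put $a_0:=1$. Define
\[
\chi(\tau,Y):=\tau^\top b+\zeta\eta\,(\tau^\top a+a^\top Yb),\qquad
\mathcal B:=\spn\{1,b_1,\dots,b_k\},\qquad
\mathcal F:=\eta\mathcal B+\chi(\mathcal L).
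\]
Let $\varphi$ be a column vector whose entries form a basis of $\mathcal F$ with rational coefficients, the first entry being $\eta$. Take $G_1=\zeta$ and $G_2=\col(1,a)\varphi^\top$. Take $Q_{21}=e_1$, and let the other blocks of $Q$ be zero.

To a matrix $\bar Q$ we associate
\[
q=\bar Q_{11},\qquad \alpha=\bar Q_{12}\col(1,a),\qquad \gamma=\varphi^\top\bar Q_{21},\qquad \beta=\varphi^\top\bar Q_{22}\col(1,a).
\]
The columns of $\bar Q_{22}$ give an expansion
\begin{equation}\label{beta}
-\beta=\sum_{h=0}^ka_h\bigl(\eta\psi_h+\chi(\tau^h,Y^h)\bigr),\qquad \psi_h\in\mathcal B,\quad(\tau^h,Y^h)\in\mathcal L .
\end{equation}
This expansion is unique. Indeed, suppose that $\beta=0$. The terms without $\eta$ give $\tau^h=0$, and the remaining terms without $\zeta$ give $\psi_h=0$. What is left gives $Y^0=0$ and $Y^h_{ij}=-Y^i_{hj}$ for $h,i,j\ge1$. Combining this with the symmetry of each $Y^h$, we get
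\[
Y^h_{ij}=-Y^i_{jh}=Y^j_{hi}=-Y^h_{ij},
\]
so $Y^h=0$. It follows that $(q,\alpha,\beta,\gamma)$ determines $\bar Q$.

Solving the two node equations gives
\[
F_{\bar Q}=\col(1,a)\,\frac{\zeta\gamma}{(1-q\zeta)(1-\beta)-\zeta\alpha\gamma},\qquad F_Q=\col(1,a)\,\zeta\eta .
\]
Hence $F_{\bar Q}=F_Q$ if and only if
\begin{equation}\label{key}
\gamma\,(1+\zeta\eta\alpha)=\eta\,(1-q\zeta)(1-\beta).
\end{equation}
Both sides have degree at most $7$, so we may read this as an identity in the indeterminates.

Suppose that \eqref{key} holds. Then $\gamma$ vanishes at $\eta=0$, so $\gamma=\eta(\psi+\zeta a^\top Yb)$ for some $\psi\in\mathcal B$ and some $Y$. Divide \eqref{key} by $\eta$ and set $\eta=0$. This gives
\[
\psi+\zeta a^\top Yb=(1-q\zeta)(1-\beta|_{\eta=0}),
\]
where $\beta|_{\eta=0}$ is free of $\zeta$ and has no constant term. The coefficient of the monomial $\zeta$ gives $q=0$. It follows that $Y=0$ and $\psi=1+\tau^\top b$ for some $\tau\in\R^k$. Now \eqref{key} becomes
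\[
-\beta=\tau^\top b+\zeta\eta\,\alpha\,(1+\tau^\top b).
\]
Comparison with \eqref{beta} gives $\tau^0=\tau$, $\tau^h=0$ for $h\ge1$, and
\[
\alpha\,(1+\tau^\top b)=\tau^\top a+\sum_{h=0}^k a_h\,a^\top Y^hb .
\]
Setting $b=0$ gives $\alpha=\tau^\top a$. The terms linear in $a$ then give $Y^0=\tau\tau^\top$. Thus $\tau\in\mathcal Z$ and
\[
q=0,\qquad\alpha=\tau^\top a,\qquad\gamma=\eta(1+\tau^\top b),\qquad\beta=-\chi(\tau,\tau\tau^\top).
\]
Conversely, for each $\tau\in\mathcal Z$ these formulas define a matrix $\bar Q$ that satisfies \eqref{key}. This is the required bijection.

\medskip
\emph{Class (II).} We build the network in three steps.

\emph{Step 1: core nodes.} Put $\tau_0:=1$ and write $f_\ell(\tau)=\sum_{j=0}^k\tau_jf_{\ell j}(\tau)$ with linear forms $f_{\ell j}$. The core nodes are $\mathsf{in}$, $\mathsf{out}$ and the pairs $(\ell,j)$. Put $g_{\mathsf{in}}=g_{\mathsf{out}}=1$ and $g_{(\ell,j)}=\xi_\ell$, where the $\xi_\ell$ are indeterminates. Let $\Gamma_0=\diag(g_i)$.

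Let $E(\tau)=E^0+\sum_{h=1}^k\tau_hE^h$ be the matrix with entry $\tau_j$ in position $((\ell,j),\mathsf{in})$, entry $f_{\ell j}(\tau)$ in position $(\mathsf{out},(\ell,j))$, and zeros elsewhere. Then
\begin{equation}\label{quad}
E(\tau)\Gamma_0E(\tau)=\Bigl(\sum_\ell\xi_\ell f_\ell(\tau)\Bigr)e_{\mathsf{out}}e_{\mathsf{in}}^\top .
\end{equation}

\emph{Step 2: auxiliary nodes.} These will force the core block of $\bar Q$ to have the form $E(\tau)$. For $h=1,\dots,k$, take an indeterminate $\theta_h$ and form the triples
\[
(\mathbf 1,\mathbf 1,\theta_h)\qquad\text{and}\qquad(e_i,e_j,\theta_h+E^h_{ij}g_ig_j)\quad\text{for all core nodes }i,j.
\]
Index these triples by $\kappa$ and write them as $(\sigma_\kappa,\rho_\kappa,\phi_\kappa)$. For each $\kappa$, add an indeterminate $\mu_\kappa$ and two nodes $\kappa^+$ and $\kappa^-$. List the core nodes first, then the $\kappa^+$, then the $\kappa^-$. Let $S_1$ have columns $\sigma_\kappa$ and let $R_1$ have rows $\rho_\kappa^\top$. Put
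\[
\Gamma=\Gamma_0\oplus\diag(\mu_\kappa\phi_\kappa)\oplus\diag(\mu_\kappa^{-1}),\qquad
S_0=\begin{pmatrix}I&S_1&0\\0&0&I\end{pmatrix},\qquad
R_0=\begin{pmatrix}I&0\\0&I\\R_1&0\end{pmatrix}.
\]
Comparing powers of the $\mu_\kappa$ shows that $\cker(S_0\Gamma)=\{0\}$ and $\cker(\Gamma R_0)^\top=\{0\}$.

We determine all real $\Delta$ with $S_0\Gamma\Delta\Gamma R_0=0$. The second block row of this equation shows that the rows $\kappa^-$ of $\Delta$ vanish. The second block column shows that the columns $\kappa^+$ vanish. In the upper left block, the entries of $\Delta$ in positions $(\kappa^+,j)$, $(i,\kappa^-)$ and $(\kappa^+,\kappa'^-)$ carry the factors $\mu_\kappa$, $\mu_\kappa^{-1}$ and $\mu_\kappa/\mu_{\kappa'}$, respectively. Here $i,j$ are core nodes and $\kappa\neq\kappa'$. Comparing the coefficients of these factors shows that these entries vanish too. Write $\Delta_0$ for the core block and $\delta_\kappa$ for the entry in position $(\kappa^+,\kappa^-)$. The remaining equation is
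\[
\Gamma_0\Delta_0\Gamma_0+\sum_\kappa\delta_\kappa\phi_\kappa\sigma_\kappa\rho_\kappa^\top=0 .
\]
Let $\tau_h$ be the value of $\delta_\kappa$ for the triple $(\mathbf 1,\mathbf 1,\theta_h)$. The coefficient of $\theta_h$ gives $\delta_\kappa=-\tau_h$ for all other triples that contain $\theta_h$. The other terms give $\Delta_0=\sum_h\tau_hE^h$. Conversely, these formulas define a solution $\Delta(\tau)$ for every $\tau\in\R^k$, and $\tau\mapsto\Delta(\tau)$ is injective.

Put $Q_0=E^0\oplus0\oplus0$ and $Q_\tau=Q_0+\Delta(\tau)$. The only nodes that have both a nonzero row and a nonzero column in $Q_\tau$ are pairs $(\ell,j)$. So $Q_\tau\Gamma Q_\tau$ is the matrix \eqref{quad}, padded with zeros.

\emph{Step 3: measured nodes.} After the substitution of Lemma~\ref{lem:sidon}, let $c\ge1$ bound the absolute values of the exponents of $\zeta$ in $\Gamma$. Put $\omega=\zeta^{10c}$. Add one node for each row of $S_0$, and define the network by
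\[
G=\omega\tilde\Gamma,\qquad\tilde\Gamma=\Gamma\oplus I,\qquad R=R_0\oplus I,\qquad S=\begin{pmatrix}0&I\end{pmatrix},\qquad Q=\begin{pmatrix}Q_0&0\\S_0&0\end{pmatrix}.
\]
As a power series in $\zeta$,
\[
F_{\bar Q}=\sum_{\nu\ge1}\omega^\nu S\tilde\Gamma(\bar Q\tilde\Gamma)^{\nu-1}R .
\]
The $\nu$th term involves only exponents in $[9\nu c,11\nu c]$. For $\nu\le4$, this interval is disjoint from all the others. Hence $F_{\bar Q}=F_Q$ implies that the terms with $\nu=2,3,4$ agree separately. Partition $\bar Q$ in the same way as $Q$.
\begin{itemize}
\item The term $\nu=2$ gives $(\bar Q_{21}\Gamma R_0,\ \bar Q_{22})=(S_0\Gamma R_0,\ 0)$. So $\bar Q_{21}=S_0$ and $\bar Q_{22}=0$.
\item The term $\nu=3$ gives $S_0\Gamma\bigl((\bar Q_{11}-Q_0)\Gamma R_0,\ \bar Q_{12}\bigr)=0$. So $\bar Q_{12}=0$, and $\bar Q_{11}=Q_\tau$ for a unique $\tau$.
\item The term $\nu=4$ gives $S_0\Gamma Q_\tau\Gamma Q_\tau\Gamma R_0=0$. By \eqref{quad}, this means that $\tau\in\mathcal Z$.
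\end{itemize}
Conversely, let $\bar Q$ have this form with $\tau\in\mathcal Z$. Then the terms with $\nu\le3$ agree. The terms with $\nu\ge4$ vanish for both $\bar Q$ and $Q$, because $Q_\tau\Gamma Q_\tau=0$ and $Q_0\Gamma Q_0=0$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Two systems of order $n$ have the same transfer matrix if and only if their first $2n$ Markov parameters agree. Introduce the matrices $(A+B\bar QC)^jBR$, $j<2n$, as additional unknowns. The existence of an indistinguishable $\bar Q\ne Q$ then becomes an existential sentence of polynomial size. So the problem is in $\forall\R$.

For hardness, let $p_\ell(\tau)=0$ be any system of equations of degree at most two. Add a variable $\tau_*$ and consider the polynomials
\[
\tau_*^2-\tau_*,\qquad(1-\tau_*)\tau_i\quad\text{for all }i,\qquad p_\ell(\tau)-(1-\tau_*)p_\ell(0)\quad\text{for all }\ell.
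\]
They vanish at the origin, and they have another common zero if and only if the given system is solvable. The networks of Lemma~\ref{lem:univ} are therefore identifiable if and only if the given system has no real solution. The dual classes follow by transposition.
\end{proof}

Even in the hard cases, \eqref{K} is the correct condition up to a null set and one scalar measurement.

\begin{proposition}\label{prop:generic}
Let $G$, $R$ and $S$ be arbitrary. If \eqref{K} holds for no $Q$, then for almost every $Q$ the topology is not identifiable. Otherwise, for almost every $Q$, the topology becomes identifiable when $S$ is replaced by $\col(S,s)$, for almost every real row vector $s$.
\end{proposition}

Example~\ref{ex:fail} shows that the extra output cannot be omitted.

\begin{proof}
Let $\Phi(Q)$ list the first $2n$ Markov parameters of $F_Q$. Up to zero rows and ordering, its Jacobian is $\mathcal J(Q)$. The rank of $\mathcal J$ is maximal on an open set of full measure. If this rank is not full, the constant rank theorem gives the first claim.

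Otherwise, the set $\mathcal C$ on which \eqref{K} fails is a proper algebraic subset of the space of all $Q$. Semialgebraic maps do not increase dimension \cite{BCR}, and $\Phi$ is an immersion outside $\mathcal C$. So the semialgebraic set $\Phi^{-1}(\Phi(\mathcal C))$ has empty interior, and hence measure zero. For $Q$ outside it, the fiber of $\Phi$ through $Q$ is an algebraic set of isolated points, and is therefore finite. Each $\bar Q\ne Q$ in this fiber has $\bar H\ne H$, since otherwise \eqref{res} would give $L\Delta H=0$. It now suffices to choose $s$ outside the finitely many proper subspaces on which $s(\bar H-H)=0$.
\end{proof}

\section{Topology identification approach}\label{sec:rec}

We turn to Problem~\ref{pr2}. The transfer matrix $F$ is determined by its first $2n$ Markov parameters, which can be obtained from data as explained in \cite[Sec.~4.1]{WTC}. The Sylvester equation used there needs the Markov parameters of $H$, which are not available under partial measurement. We therefore first recover $V$ and $\Lambda$ at finitely many points. The starting point is the identity $\langle\Lambda,V\rangle=F(s)-F(z)$. After division by $s-z$, this is a factorization of the Loewner matrix of $F$, a standard tool in realization theory \cite{MA}.

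Call a real number \emph{admissible} if it is not an eigenvalue of $A$ or of $A+BQC$, and if $SG$ and $GR$ attain their ranks over $\R(z)$ there. All but finitely many real numbers are admissible. Choose distinct admissible points $z_1,\dots,z_{2n-1}$, and put $D_{ij}:=G(z_i)-G(z_j)$. Consider the following equations in real matrices $V_j$ and $\Lambda_i$:
\begin{equation}\label{lin1}
SG(z_j)V_j=F(z_j),\qquad\Lambda_iG(z_i)R=F(z_i).
\end{equation}
Fix any solution $V_j^0,\Lambda_i^0$ of \eqref{lin1}, and add the linear equations
\begin{equation}\label{lin2}
\Lambda_i^0D_{ij}V_j+\Lambda_iD_{ij}V_j^0=F(z_i)-F(z_j)+\Lambda_i^0D_{ij}V_j^0\qquad\text{for all }i,j.
\end{equation}

\begin{theorem}\label{thm:rec}
Assume that \eqref{C} holds and that the topology of \eqref{sys} is identifiable. Then \eqref{lin1}--\eqref{lin2} has the unique solution $V_j=V(z_j)$, $\Lambda_i=\Lambda(z_i)$. Moreover, $Q$ is the unique solution $\mathbf Q$ of
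\[
\mathbf Q\,G(z_j)V_j=V_j-R,\qquad j=1,\dots,2n-1 .
\]
\end{theorem}

In particular, the method recovers every identifiable network that is covered by Theorem~\ref{thm:local}.

\begin{proof}
By Cramer's rule and admissibility, each vector in the kernel of $SG(z_j)$ is the value at $z_j$ of a rational vector in the kernel of $SG$. The same holds for the left kernel of $G(z_i)R$. Hence \eqref{C} gives $(\Lambda_i-\Lambda_i^0)D_{ij}(V_j-V_j^0)=0$ for all solutions of \eqref{lin1}. Given \eqref{lin1}, equation \eqref{lin2} is therefore equivalent to
\begin{equation}\label{bil}
\Lambda_iD_{ij}V_j=F(z_i)-F(z_j).
\end{equation}
By Lemma~\ref{lem:loewner}, the matrices $V(z_j)$ and $\Lambda(z_i)$ solve \eqref{lin1} and \eqref{bil}.

Let $V(z_j)+v_j$ and $\Lambda(z_i)+\lambda_i$ be any solution. Then $SG(z_j)v_j=0$ and $\lambda_iG(z_i)R=0$, so $\lambda_iD_{ij}v_j=0$. Equation \eqref{bil} gives $\Lambda(z_i)D_{ij}v_j+\lambda_iD_{ij}V(z_j)=0$. Using $\Lambda=S+LQ$ and $V=R+QH$, we rewrite this as
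\begin{equation}\label{sepd}
L(z_i)\bigl(I-QG(z_j)\bigr)v_j=\lambda_i\bigl(I-G(z_i)Q\bigr)H(z_j).
\end{equation}
By Theorem~\ref{thm:main}, condition \eqref{K} holds. Over the denominator $\det(zI-A-BQC)$, the numerators of $L$ and $H$ have degree less than $n$. So the stacked matrices $L(z_i)$ have full column rank, and so do the stacked matrices $H(z_j)^\top$. Applying a left inverse to \eqref{sepd}, we find a single real matrix $E$ with
\[
\bigl(I-QG(z_j)\bigr)v_j=EH(z_j)\qquad\text{for all }j.
\]
By admissibility, $I-QG(z_j)$ and $I-G(z_j)Q$ are invertible. Hence $L(z_j)EH(z_j)=SG(z_j)v_j=0$ at $2n-1$ points. The degree bound of Remark~\ref{rem:test} gives $LEH=0$, so $E=0$ and $v_j=0$. Then \eqref{sepd} gives $\lambda_i=0$.

Finally, the last equations of the theorem read $\mathbf QH(z_j)=QH(z_j)$ for all $j$, and they force $\mathbf Q=Q$.
\end{proof}

\begin{remark}
Under \eqref{O}, an identifiable topology is also recovered from linear equations. Write $J=MSG$ with $M$ rational. Then $\Psi:=\col(F,MF-JR)=\col(S,JQ)H$ is known. By \eqref{O}, there are real $T,U$ with $H=T\Psi$ and $QH=U\Psi$. They satisfy the linear equations
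\[
T\Psi=G(U\Psi+R),\qquad ST\Psi=F .
\]
If $(T',U')$ is the difference of two solutions, then $(I-QG)U'\Psi=(U'-QT')\Psi=EH$ for a real $E$, and $LEH=ST'\Psi=0$. By \eqref{K}, $E=0$, so $U'\Psi=0$ and $T'\Psi=0$. Thus every solution yields $H$ and $QH$, and hence $Q$.
\end{remark}

\section{Conclusions}\label{sec:concl}

We have characterized topological identifiability without full measurement or full excitation. For SISO networks with nodewise inputs and outputs, and for two classes of multivariable networks, identifiability is equivalent to the rank condition \eqref{K}, and the topology follows from linear equations. Dropping any one assumption of the SISO result makes the decision problem $\forall\R$-complete. Hence a general necessary and sufficient condition, as asked for in \cite[Problem~1]{WTC}, cannot be checkable in polynomial time unless $\mathrm P=\mathrm{NP}$.

Two questions remain open. For nodes of unequal degree, the two explicit conditions in Corollary~\ref{cor:explicit} do not cover all cases, although Theorem~\ref{thm:local} still decides each instance. For general networks, Proposition~\ref{prop:generic} determines identifiability for almost every $Q$ only up to one additional output. A noise analysis of the method in Section~\ref{sec:rec} would also be useful.

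\begin{thebibliography}{99}
\bibitem{BGH} A.~S. Bazanella, M. Gevers and J.~M. Hendrickx. Network identification with partial excitation and measurement. \emph{Proc. IEEE Conference on Decision and Control}, 2019.
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.
\bibitem{DZBL} J. D\"orfler, B. van der Zander, M. Bl\"aser and M. Li\'skiewicz. On the complexity of identification in linear structural causal models. arXiv:2407.12528, 2024.
\bibitem{Han} A. Hansson. Generic local identifiability does not imply generic global identifiability in linear dynamic networks. arXiv:2610.18228, 2026.
\bibitem{HGB} J.~M. Hendrickx, M. Gevers and A.~S. Bazanella. Identifiability of dynamical networks with partial node measurements. \emph{IEEE Transactions on Automatic Control}, 64:2240--2253, 2019.
\bibitem{MA} A.~J. Mayo and A.~C. Antoulas. A framework for the solution of the generalized realization problem. \emph{Linear Algebra and its Applications}, 425:634--662, 2007.
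\bibitem{SS} M. Schaefer and D. \v{S}tefankovi\v{c}. Fixed points, Nash equilibria, and the existential theory of the reals. \emph{Theory of Computing Systems}, 60:172--193, 2017.
\bibitem{WTC} H.~J. van Waarde, P. Tesi and M.~K. Camlibel. Topology identification of heterogeneous networks: identifiability and reconstruction. \emph{Automatica}, 123:109331, 2021. Numbering refers to arXiv:1909.11054.
\bibitem{Z1} T. Zhou. Structure identifiability of an NDS with LFT parametrized subsystems. arXiv:2005.13429, 2020.
\bibitem{Z2} T. Zhou. Frequency domain identifiability and sloppiness of descriptor systems with an LFT structure. arXiv:2206.10814, 2022.
\bibitem{ZY} T. Zhou and K. Yin. Global structure identifiability and reconstructibility of an NDS with descriptor subsystems. \emph{Automatica}, 142:110356, 2022. arXiv:2107.01124.
\end{thebibliography}

\end{document}
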